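\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Ql}{\overline{\Q}_\ell}
\newcommand{\X}{\mathsf{X}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\Kb}{{\overline{K}}}
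\newcommand{\sbar}{{\overline{s}}}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{exa}[thm]{Example}
\renewcommand{\labelenumi}{\upshape\roman{enumi})}
\numberwithin{equation}{section}

\title{Eigenvalues of the Weil group on the cohomology of rigid spaces with $\ell$-adic coefficient sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Mieda proved that the eigenvalues of the Weil group on the compactly supported $\Q_\ell$-cohomology of a rigid space over a local field are integral Weil numbers, if the space is smooth or the field has characteristic $0$. We extend this to constructible coefficients, on singular spaces in any characteristic, with and without supports. Every eigenvalue on the cohomology is a Weil number times an eigenvalue on a stalk, and we bound its absolute values optimally. For a local system on a connected space, one stalk is enough. In particular, Mieda's conclusion holds for every indecomposable local system after a constant twist. The proofs use Gabber's uniformization theorem and valuations of higher rank.
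\end{abstract}

\section{Introduction}
Let $K$ be a non-archimedean local field of any characteristic, $\F_q$ its residue field, and $\ell$ a prime different from the characteristic $p$ of $\F_q$. An element $\sigma$ of the Weil group $W_K$ has \emph{degree} $n(\sigma)$ if it acts on $\overline{\F}_q$ as $\Fr_q^{n(\sigma)}$, where $\Fr_q$ is the geometric Frobenius.

Let $\Omega$ be the quotient of $\Ql^\times$ by the roots of unity. It is uniquely divisible. Given an $\ell$-adic representation $M$ of the Galois group of a finite extension of $K$, choose an element of degree $n>0$ and take the $n$th roots of its eigenvalues. This gives a multiset $\Ev(M)$ in $\Omega$, independent of the choice, which we call the \emph{spectrum} of $M$. A \emph{Weil number} of weight $m\in\Z$ is an algebraic number which is a unit away from $p$ and all of whose complex absolute values are $q^{m/2}$. The Weil numbers form a subgroup $\W$ of $\Omega$.

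Let $\X$ be a quasi-compact separated rigid space of dimension $d$ over $K$, and $\sF$ a constructible $\Ql$-sheaf on $\X$. The definition is given below. It includes all $\ell$-adic local systems, and all Zariski-constructible sheaves if $K$ has characteristic $0$. Put
\[
 J(i,d)=[0,i]\cap[i-d,d].
\]
Our first result controls the cohomology by the stalks.

\begin{thm}[proved in \S\ref{sec-general}]\label{A}
Let $\Sigma\subset\Omega$ be the union of the spectra of the stalks of $\sF$ at the classical points. The spaces $H^i_c(\X_\Kb,\sF)$ and $H^i(\X_\Kb,\sF)$ are finite-dimensional. Let $\alpha$ belong to the spectrum of one of them.
\begin{enumerate}
\item We have $\alpha\in\Sigma\cdot\W$.
\item For every non-archimedean absolute value on the abstract field $\Ql$,
\begin{equation}\label{bounds}
 \inf_{\beta\in\Sigma,\ t\in J(i,d)}|\beta|\,|q|^t\ \le\ |\alpha|\ \le\ \sup_{\beta\in\Sigma,\ t\in J(i,d)}|\beta|\,|q|^t .
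\end{equation}
\item For the absolute value given by an isomorphism $\iota\colon\Ql\to\C$, the upper bound in \eqref{bounds} holds for $H^i_c$ and the lower bound holds for $H^i$. So both hold if $\X$ is proper.
\end{enumerate}
\end{thm}

Suppose that $\Sigma$ consists of integral Weil numbers. Then, by i) and ii), each eigenvalue of an element $\sigma$ with $n(\sigma)\ge0$ is an algebraic integer whose complex absolute values all equal $q^{n(\sigma)m/2}$, for some integer $m\ge 0$. Mieda's theorem \cite{Mieda} is this statement for $H^i_c$ and $\sF=\Ql$, when $\X$ is smooth or $K$ has characteristic $0$.

Our second result removes the need to know all the stalks.

\begin{thm}[proved in \S\ref{sec-local}]\label{B}
Assume that $\X$ is connected. Let $\sL$ be any $\Ql$-local system of rank $r$ on $\X$, and $x$ a single classical point. Let $\alpha$ belong to the spectrum of $H^i_c(\X_\Kb,\sL)$ or of $H^i(\X_\Kb,\sL)$.
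\begin{enumerate}
\item We have $\alpha\in\Ev(\sL_x)\cdot\W$. Both inequalities \eqref{bounds} hold for all the absolute values above, with $\Sigma$ replaced by $\Ev(\sL_x)$ and $J(i,d)$ replaced by $J(i,d)+[-\frac{r-1}{2},\frac{r-1}{2}]$.
\item Suppose that $\sL$ is indecomposable. Then the spectra of all its classical stalks and all its cohomology groups lie in one coset of $\W$. If $c\in\Omega$ is the geometric mean of $\Ev(\sL_x)$, then $q^{(r-1)/2}\alpha/c$ is an algebraic integer.
\end{enumerate}
\end{thm}

Thus every indecomposable local system satisfies the conclusion of Mieda's theorem after a twist by an unramified character. The interval $J(i,d)$ and the constant $(r-1)/2$ are optimal, and the two inequalities omitted from Theorem \ref{A} iii) are false in general (Example \ref{sharp}).

For schemes over a finite field, results of this kind are due to Deligne (\cite{Weil2}, \cite[XXI, \S5]{SGA7}). For schemes over $K$, integrality with coefficients is due to Deligne--Esnault \cite{DE} and Zheng \cite{Zheng}. For rigid spaces over a $p$-adic field, Hansen and Zavyalov \cite{HZ} showed that the eigenvalues on ordinary and intersection cohomology are Weil numbers. Lu and Zheng \cite{LZ} obtained the slope interval $J(i,d)$ for $H^i_c(\X_\Kb,\Q_\ell)$ and for intersection cohomology, and the interval $[0,i]$ for $H^i(\X_\Kb,\Q_\ell)$. They also treat smooth spaces in characteristic $p$. Their conjecture that $J(i,d)$ is valid for $H^i(\X_\Kb,\Q_\ell)$ is taken up by Wu \cite{Wu}. As far as we know, the earlier bounds for rigid spaces concern the constant sheaf and its intersection complex. Theorem \ref{B} is a rigid-analytic counterpart of theorems of L.~Lafforgue \cite{LL}, V.~Lafforgue \cite{VL} and Drinfeld--Kedlaya \cite{DK} over finite fields, and it relies on them.

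Here is the plan of the proof. The arguments of \cite{Mieda}, \cite{HZ} and \cite{LZ} algebraize a smooth affinoid over $\cO_K$, and a sheaf with infinite monodromy has no reason to descend to the algebraization. We work instead on the spectrum of a ring of definition and apply Gabber's uniformization, as Berkovich \cite{Ber} did for finiteness. We follow the eigenvalues along all valuations with finite residue field; such valuations are used for schemes in \cite{LZcomp}. This is set up in \S\ref{sec-unif}. Varieties over $\F_q$ are treated in \S\ref{sec-finite}, and direct images in \S\ref{sec-descent}. In \S\ref{sec-general} the monodromy operator converts these results into bounds for nearby cycles, which give Theorem \ref{A}. In \S\ref{sec-local} we attach to the spectrum of a stalk a concave function. We show that it does not depend on the point, and that the local system splits along its linear pieces. This gives Theorem \ref{B}.

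\bigskip
\noindent\textbf{Notation and Conventions}\ \,
We write $\pi$ for a uniformizer of $\cO_K$, and $T_K$, $T_s$, $T_\sbar$ for the generic, special and geometric special fibers of an $\cO_K$-scheme $T$. A \emph{variety} is a separated scheme of finite type over $\F_q$. Let $\sC$ be the class of schemes which are separated of finite type over $\cO_K\langle x_1,\ldots,x_n\rangle$ for some $n$. Morphisms in $\sC$ are $\cO_K$-morphisms of finite type. These schemes are excellent \cite{Val}, and their special fibers are varieties.

A \emph{sheaf} on a scheme is a constructible $\Ql$-sheaf unless otherwise stated. We represent it by a system $(\sF_n)$ of flat $\Lambda/\ell^n$-modules with $\sF_{n+1}/\ell^n=\sF_n$, where $\Lambda$ is the ring of integers of a finite extension of $\Q_\ell$. Direct images in $\sC$ preserve bounded constructible complexes \cite[XIII]{ILO}. Our spectral sequences are formed for each $\sF_n$; their terms are finite, so they pass to the limit.

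Rigid spaces are viewed as adic spaces, and $\X_\Kb$ is the base change to the completed algebraic closure. A system $(\sF_n)$ on $\X$ as above is \emph{constructible} if $\X$ is covered by affinoids $\Sp A$ on which it is pulled back from a sheaf on $\Spec A$ (cf.\ \cite{Ber}). In characteristic $0$ this holds whenever the $\sF_n$ are Zariski-constructible \cite[Theorem 1.7]{Hansen}. It always holds for a \emph{local system}, that is, when the $\sF_n$ are finite locally constant. Cohomology is defined as the limit over $n$, tensored with $\Ql$.

An \emph{absolute value} is one of the two kinds in Theorem \ref{A}.

\section{Places and uniformization}\label{sec-unif}
\begin{para}
This section defines the spectrum of a sheaf along a valuation and computes it near a normal crossings divisor.

A \emph{place} $\xi$ of an $\cO_K$-scheme $U$ consists of a point $\Spec L\to U$ with values in a field, and a valuation ring $R$ of $L$ which contains the image of $\cO_K$ and has finite residue field. The rank of $R$ is arbitrary. We allow $R=L$, so closed points of $U_s$ are places. If $U$ is a $T$-scheme, $\xi$ is \emph{centered on $T$} if $\Spec L\to T$ extends to $\Spec R$. The image of the closed point is then its \emph{center}. The decomposition group $D_\xi$ of $R$ maps to $\Gal(\overline{\F}_q/\F_q)$, so we can speak of its elements of degree $n$.
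\end{para}

\begin{lem}\label{mono}
Let $M$ be an $\ell$-adic representation of $D_\xi$. An open subgroup of the inertia group acts unipotently on $M$. The multiset $\Ev(M)\subset\Omega$ of the $n$th roots of the eigenvalues of an element of degree $n>0$ is independent of that element.
\end{lem}
\begin{proof}
This is Grothendieck's argument. Pass to the open normal subgroup acting trivially on a lattice modulo $\ell^2$. Its image is pro-$\ell$, so its wild inertia acts trivially. An inertia element $\tau$ is then conjugate on $M$ to $\tau^{q^n}$ for some $n>0$. So its eigenvalues are roots of unity congruent to $1$ modulo $\ell^2$, hence equal to $1$. It follows that inertia acts on the semisimplification $M^{\rm ss}$ through a finite group. Two elements of the same degree therefore have equal $N$th powers on $M^{\rm ss}$ for some $N>0$.
\end{proof}

\begin{para}
For a sheaf $\sF$ on $U$, let $\Ev(\sF,\xi)$ be the spectrum of its stalk at $\xi$. It is unchanged when $(L,R)$ is replaced by an extension with finite residue field. Let $\Ev(\sF/T)$ be the union of the $\Ev(\sF,\xi)$ over the places centered on $T$. For a sheaf on a variety, $\Ev(\sF/\F_q)$ is thus the union over all places.

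Let $\Sigma\subset\Omega$, and let $J$ be a compact interval. For a given absolute value, consider the following conditions on $\alpha\in\Omega$, relative to $(\Sigma,J)$:
\[
 \text{(U)}\quad |\alpha|\le\sup_{\beta\in\Sigma,\,t\in J}|\beta||q|^t,\qquad\qquad
 \text{(L)}\quad |\alpha|\ge\inf_{\beta\in\Sigma,\,t\in J}|\beta||q|^t .
\]
Let $\langle\Sigma\rangle_J$ be the set of $\alpha\in\Sigma\cdot\W$ which satisfy both for all absolute values. Each condition is transitive, with the intervals adding; in particular $\langle\langle\Sigma\rangle_J\rangle_{J'}\subset\langle\Sigma\rangle_{J+J'}$. We shall often use
\begin{equation}\label{add}
 J(a,d)+J(a',d')\subset J(a+a',d+d'),\qquad J(b,b)=[0,b].
\end{equation}
\end{para}

\begin{lem}\label{N}
Let $N\colon M\to M(-1)$ be a map of representations of $D_\xi$. If $\Ev(\Ker N)\subset\langle\Sigma\rangle_{[0,b]}$ and $\Ev(\Coker N)\subset\langle\Sigma\rangle_{[0,b+1]}$, then $\Ev(M)\subset\langle\Sigma\rangle_{[0,b]}$.
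\end{lem}
\begin{proof}
Let $\alpha\in\Ev(M)$. Take the largest integers $k,k'\ge0$ such that $q^{-k}\alpha$ and $q^{k'}\alpha$ lie in $\Ev(M)$. As $\Ev(M(-1))=q\Ev(M)$, we get $q^{-k}\alpha\in\Ev(\Ker N)$ and $q^{k'+1}\alpha\in\Ev(\Coker N)$. Hence $\alpha\in\Sigma\cdot\W$. If $|q|\ge1$, the first relation gives (L) and the second gives (U). If $|q|\le1$, their roles are exchanged.
\end{proof}

\begin{para}
A \emph{good triple} $(Y,V,\sL)$ consists of a connected regular scheme $Y\in\sC$, the complement $V$ of a strict normal crossings divisor, and a lisse sheaf $\sL$ on $V$ with a lattice that is constant modulo $\ell^2$. Recall that the $h$-topology is generated by Zariski coverings and proper surjections.
\end{para}

\begin{prop}\label{unif}
Let $T\in\sC$, and let $\sL$ be a lisse sheaf on an open subscheme $V$. There is a finite $h$-covering $\{Y_\lambda\to T\}$ such that, for each $\lambda$, the inverse image $V_\lambda$ of $V$ is empty or $(Y_\lambda,V_\lambda,\sL)$ is good. If $T$ is a variety, the $Y_\lambda$ can be taken to be alterations of its irreducible components.
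\end{prop}
\begin{proof}
We may assume $T$ integral and $V\ne\emptyset$. After normalizing $T$ in a finite extension of its function field, the lattice is constant modulo $\ell^2$. Gabber's theorem \cite[VII, Th\'eor\`eme 1.1]{ILO} gives, for a quasi-excellent noetherian scheme and a nowhere dense closed subset, an $h$-covering by regular schemes in which that subset becomes the support of a strict normal crossings divisor. For a variety, use \cite[Theorem 4.1]{dJ} instead.
\end{proof}

\begin{para}\label{local}
Let $(Y,V,\sL)$ be good, and let $y\in Y$ lie on $m$ components of $Y\setminus V$. Let $M_y$ be the representation of $\pi_1(V\times_Y\Spec\cO^h_{Y,y})$ given by $\sL$. By Abhyankar's lemma it factors through an extension
\[
 1\longrightarrow\Gamma_y=\Z_\ell(1)^m\longrightarrow\Pi_y\longrightarrow\Gal(\overline{\kappa(y)}/\kappa(y))\longrightarrow1 .
\]
Let $\xi$ be a place of $Y$ with field $\kappa(y)$ and ring $R$. An element of $D_\xi$ of degree $n>0$ acts on $\Gamma_y$ by $q^{-n}$. As in Lemma \ref{mono}, $\Gamma_y$ therefore acts unipotently on $M_y$. So $M_y^{\rm ss}$ is a representation of the Galois group of $\kappa(y)$, and has a spectrum $\Ev(M_y^{\rm ss},\xi)$.

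A place $\xi'$ of $V$ with ring $R'$ \emph{specializes to $\xi$} if some localization $R_1$ of $R'$ has center $y$ and $R'$ induces $R$ on $\kappa(y)$. If $Y$ is a $T$-scheme and $\xi$ is centered on $T$, then so is $\xi'$.
\end{para}

\begin{lem}\label{snc}
\begin{enumerate}
\item There is a place $\xi'$ of $V$ specializing to $\xi$. For any such place, $\Ev(\sL,\xi')=\Ev(M_y^{\rm ss},\xi)$.
\item Let $V\xrightarrow{k}U\xrightarrow{j}Y$ be open immersions, where $Y\setminus U$ is a union of components of $Y\setminus V$. Then $\Ev(R^cj_*k_!\sL,\xi)\subset q^c\Ev(\sL,\xi')$ as sets.
\end{enumerate}
\end{lem}
\begin{proof}
i) A regular system of parameters at $y$ defines a valuation ring $R_1$ of the function field of $Y$, with center $y$ and residue field $\kappa(y)$. Take for $R'$ the inverse image of $R$ in $R_1$. For any $\xi'$ specializing to $\xi$, the map $\cO^h_{Y,y}\to R_1^h$ gives a homomorphism $D_{\xi'}\to\Pi_y$. It induces a map $D_{\xi'}\to D_\xi$ preserving degrees, whence the equality.

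ii) We may replace $Y$ by its strict henselization at $y$. Each $\sL_n$ is a successive extension of copies of the constant sheaf $\F_\ell$. By absolute purity \cite[XVI]{ILO}, $H^*(U,\F_\ell)$ is the exterior algebra on the Kummer classes of the components of $Y\setminus U$.

Suppose $V\ne U$, and let $D_1,\ldots,D_e$ be the components of $Y\setminus V$ which meet $U$. The sheaf $k_!\F_\ell$ is resolved by the constant sheaves on the $U\cap D_I$, where $D_I=\bigcap_{i\in I}D_i$ and $I\subset\{1,\ldots,e\}$. By purity on $D_I$, every restriction $H^*(U,\F_\ell)\to H^*(U\cap D_I,\F_\ell)$ is bijective. As $e\ge1$, we get $H^*(U,k_!\F_\ell)=0$. So the stalk in question vanishes.

Suppose $V=U$. The map $H^*(\Gamma_y,-)\to H^*(V,-)$ is bijective for $\F_\ell$, hence for $\sL_n$. So the stalk is $H^c(\Gamma_y,M_y)$. Filter $M_y$ with $\Gamma_y$ acting trivially on the graded pieces. We see that each constituent of the stalk is a constituent of $M_y^{\rm ss}(-c)$, and i) applies.
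\end{proof}

\begin{cor}\label{elem}
Let $\sF$ be a sheaf on an open subscheme $U$ of $T\in\sC$, and $\xi$ a place of $U$ centered on $T$. There is a place $\xi_0$ of $U$, centered on $T$, with $\Ev(\sF,\xi_0)=\Ev(\sF,\xi)$, whose ring is
\begin{itemize}
\item the ring of integers of a finite extension of $K$, if $\xi$ lies over $T_K$;
\item a finite field, or the local ring of a smooth curve over $\F_q$ at a closed point, if $\xi$ lies over $T_s$.
\end{itemize}
\end{cor}
\begin{proof}
Replace $T$ by the closure of the point underlying $\xi$. Choose a dense open $V\subset U$ on which $\sF$ is lisse, with $V\subset T_K$ in the first case. After a finite extension of its field, $\xi$ lifts, together with its center, to any Zariski covering and any proper surjection. So it lifts to a good triple $(Y,V_Y,\sF)$ from Proposition \ref{unif}. Its center $y$ has finite residue field. By Lemma \ref{snc} i), all places of $V_Y$ with center $y$ have the same spectrum.

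If $y\in V_Y$, take $\xi_0=y$. Otherwise complete the equations of the divisor to a regular system of parameters $t_1,\ldots,t_e$, and put $R_0=\cO_{Y,y}/(t_2-t_1,\ldots,t_e-t_1)$. This is a discrete valuation ring whose generic point lies in $V_Y$, and it defines $\xi_0$. In the first case $R_0/\pi$ is finite and $R_0$ is $\pi$-adically separated, so $R_0$ is finite over $\cO_K$. In the second case $Y$ is a variety, and $R_0$ is a local ring of a curve.
\end{proof}

\section{Finite field case}\label{sec-finite}
\begin{para}
We now bound the compactly supported cohomology of a variety from both sides. The following known results are the input.
\end{para}

\begin{thm}\label{known}
Let $\sG$ be an irreducible lisse sheaf of rank $r$ on a smooth connected variety $Y$. Some twist $\sG_0$ of $\sG$ by a character of $\Gal(\overline{\F}_q/\F_q)$ has determinant of finite order \cite[1.3.4]{Weil2}. It has the following properties.
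\begin{enumerate}
\item For each closed point $y$, $\Ev(\sG_0,y)$ consists of Weil numbers of weight $0$ {\upshape(\cite[VII.6, VII.7]{LL}, \cite[\S1]{Del})}.
\item Let $v$ be a real valuation of $\Ql$ with $v(q)=1$. Any $k$ of the $r$ members of $\Ev(\sG_0,y)$ satisfy $v(\beta_1\cdots\beta_k)\ge-k(r-k)/2$ {\upshape(\cite[Corollaire 2.2]{VL}, \cite[\S1.3]{DK})}.
\item Each eigenvalue of $\Fr_q$ on $H^a_c(Y_\sbar,\sG_0)$ is algebraic, and all its complex absolute values equal $q^{m/2}$ for an integer $m\le a$ \cite[3.3.4]{Weil2}.
\end{enumerate}
\end{thm}

\begin{lem}\label{upper}
Let $\sG$ be a sheaf on a variety $Y$ of dimension $\le d$, and $\Sigma$ the union of its spectra at the closed points.
\begin{enumerate}
\item The spectrum of $H^a_c(Y_\sbar,\sG)$ satisfies {\upshape(U)} for $(\Sigma,J(a,d))$ and every absolute value.
\item The set $\Ev(\sG/\F_q)$ lies in $\Sigma\cdot\W$. It satisfies {\upshape(U)} and {\upshape(L)} for $(\Sigma,\{0\})$ and every non-archimedean absolute value.
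\end{enumerate}
\end{lem}
\begin{proof}
i) We may stratify $Y$ and pass to irreducible constituents. The archimedean case then follows from Theorem \ref{known}, since $a/2\le\min(a,d)$ for $0\le a\le2d$.

For the non-archimedean case we repeat Deligne's argument \cite[XXI, 5.2.2]{SGA7}. The case $d=0$ is clear. By fibering in curves, the Leray spectral sequence and \eqref{add}, we reduce to a lisse sheaf on a smooth affine curve. Then $H^0_c=0$, $\Ev(H^2_c)\subset q\Sigma$, and
\[
 \det(1-t\Fr_q;H^1_c)=L(Y,\sG,t)\det(1-t\Fr_q;H^2_c).
\]
Put $B=\sup_{\beta\in\Sigma}|\beta|$. By the Euler product, the coefficient of $t^n$ on the right has absolute value at most $B^n$. So the reciprocal roots of the left side have absolute value at most $B$.

ii) Apply Corollary \ref{elem} to a compactification of $Y$. We are reduced to a lisse sheaf on a smooth affine curve $Y$, and the place given by a point $o$ at infinity. After passing to a finite cover and shrinking, the inertia group $I_o$ acts unipotently and $Y\cup\{o\}$ is affine. The direct image of $\sG$ on $Y\cup\{o\}$ has no sections with compact support, so $\sG^{I_o}$ embeds in $H^1_c(Y_\sbar,\sG)$. As in Lemma \ref{N}, each member of the spectrum at $o$ is $q^k$ times a member of $\Ev(\sG^{I_o})$, with $k\ge0$. Now i) gives (U), and (U) for $\sG^\vee$ gives (L).

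For the first assertion we may assume that $\sG=\sG_0$ as in Theorem \ref{known}. The spectrum at $o$ then consists of algebraic numbers of integral weight, by the same embedding. They are units away from $p$ by (U) and (L).
\end{proof}

\begin{lem}\label{dual}
Let $k\colon V\to Y$ be an affine immersion of varieties, with $V$ smooth of pure dimension $e$. Let $\sL$ be lisse on $V$ and $\Sigma\subset\Omega$. Suppose that for all $b$ the spectra of $R^bk_*\sL^\vee$ at closed points lie in $\langle\Sigma^{-1}\rangle_{[0,b]}$. Then the spectrum of $H^a(Y_\sbar,k_!\sL)$ satisfies {\upshape(L)} for $(\Sigma,J(a,e))$ and every absolute value.
\end{lem}
\begin{proof}
Let $\alpha$ be in this spectrum. By Verdier duality, $q^e/\alpha$ lies in the spectrum of some $H_c^{2e-a-b}(Y_\sbar,R^bk_*\sL^\vee)$. By Artin's theorem, the support of $R^bk_*\sL^\vee$ has dimension $\le e-b$. By Lemma \ref{upper} i) and \eqref{add}, $q^e/\alpha$ satisfies (U) for $(\Sigma^{-1},J(2e-a,e))$. Finally $e-J(2e-a,e)=J(a,e)$.
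\end{proof}

\begin{prop}\label{Hc}
For a sheaf $\sG$ on a variety $Y$ of dimension $\le d$, the spectrum of $H^a_c(Y_\sbar,\sG)$ lies in $\langle\Ev(\sG/\F_q)\rangle_{J(a,d)}$.
\end{prop}
\begin{proof}
We may assume that $Y$ is smooth and connected, and that $\sG=\sG_0$ as in Theorem \ref{known}. Lemma \ref{upper} gives (U). Proposition \ref{unif}, applied to a compactification, gives a good triple $(Y',V',\sG)$ with $Y'$ proper and $V'\to Y$ an alteration. By Poincar\'e duality $H^a_c(Y_\sbar,\sG)$ embeds in $H^a_c(V'_\sbar,\sG)$. Lemma \ref{snc} ii) verifies the hypothesis of Lemma \ref{dual} for $V'\to Y'$, so (L) holds. The eigenvalues are algebraic of integral weight by Theorem \ref{known} iii). They are units away from $p$ by (U), (L) and Lemma \ref{upper} ii).
\end{proof}

\section{Cohomological descent}\label{sec-descent}
\begin{para}
The aim of this section is to bound the direct images under any morphism in $\sC$. The coverings in Proposition \ref{unif} need not be proper, so we use the following form of descent, due to Gabber (cf.\ \cite[XII]{ILO}).
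\end{para}

\begin{lem}\label{descent}
Let $S\in\sC$, let $j\colon U\to S$ be an open immersion, $\sM$ a torsion sheaf on $U$, and $Z$ a noetherian $S$-scheme. For $Y$ of finite type over $S$, let $j_Y$ be the base change of $j$, and put $\Phi(Y)=R\Gamma(Y\times_SZ,Rj_{Y*}\sM)$. Then $\Phi$ satisfies descent for $h$-hypercoverings. In particular $H^0\Phi$ is an $h$-sheaf.
\end{lem}
\begin{proof}
Zariski descent is clear. Let $\varepsilon\colon Y_\bullet\to Y$ be the \v{C}ech nerve of a proper surjection. Proper descent on $Y\times_SU$ gives $Rj_{Y*}\sM=R\varepsilon_*Rj_{Y_\bullet*}\sM$. By proper base change, $R\varepsilon_*$ commutes with pull-back to $Y\times_SZ$. So $\Phi$ satisfies descent for $h$-coverings. As it takes values in degrees $\ge0$, it also satisfies descent for hypercoverings.
\end{proof}

\begin{thm}\label{direct}
Let $f\colon U\to T$ be a morphism in $\sC$, and $\sF$ a sheaf on $U$. Then
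\[
 \Ev(R^bf_*\sF/T)\subset\langle\Ev(\sF/T)\rangle_{[0,b]} .
\]
\end{thm}
\begin{proof}
Put $\Sigma=\Ev(\sF/T)$. By stratifying, and replacing $U$ by the closure of a stratum, we may assume $\sF=k_!\sL$, with $\sL$ lisse on an open subscheme $k\colon V\to U$. By Nagata's theorem and a blow-up, $f$ is the composite of an open immersion $j\colon U\to S$, whose complement is the support of a Cartier divisor, and a proper morphism. Applying Proposition \ref{unif} to the successive coskeleta, we obtain an $h$-hypercovering $Y_\bullet\to S$. Each connected component of each term either has image disjoint from $V$, or gives a good triple.

Let $\xi$ be a place centered on $T$, with underlying point $z\colon\Spec L\to T$. By proper base change, $(R^bf_*\sF)_{\overline z}=H^b(S_{\overline z},Rj_*\sF)$. Apply Lemma \ref{descent} with $Z=S_{\overline z}$. We find that every constituent of this stalk is a constituent of some
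\[
 H^a(Y_{\overline z},\sG),\qquad \sG=R^cj_{Y*}\sF,\qquad a+c\le b,
\]
where $Y$ is one of the good components. Lemma \ref{snc} ii) shows that $\Ev(\sG/T)\subset q^c\Sigma$. So it suffices to prove that, at $\xi$ and for all $a$,
\begin{equation}\label{goal}
 \Ev\bigl(H^a(Y_{\overline z},\sG)\bigr)\subset\langle\Ev(\sG/T)\rangle_{[0,a]} .
\end{equation}
We do so in three steps. Each step proves its case of the theorem for all $f$ and $\sF$.

\emph{Step 1: $T$ is a variety and $L$ is finite.} We can choose $Y_\bullet$ proper over $S$. Then $Y_z$ is a proper variety, and all its places are centered on $T$. So \eqref{goal} follows from Proposition \ref{Hc}.

\emph{Step 2: $T$ is arbitrary and $L$ is finite.} Here \eqref{goal} is Step 1 for the morphism $Y_z\to\Spec L$.

\emph{Step 3: the general case.} Apply Corollary \ref{elem} to $R^bf_*\sF$. In view of Step 2, we may assume that the ring $R$ of $\xi$ is the local ring at a closed point $o$ of a scheme $B\to T$, where $B$ is a smooth curve over $\F_q$ or the spectrum of the ring of integers of a finite extension of $K$. After a finite extension of $L$, inertia acts unipotently on all the $H^a(Y_{\overline z},\sG)$. Let $N_a$ be the monodromy operator on the $a$th group, and $g$ the morphism $Y\times_T(B\setminus\{o\})\to B$. The Hochschild--Serre spectral sequence for inertia gives
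\[
 0\longrightarrow\Coker N_{a-1}\longrightarrow(R^ag_*\sG)_{\overline o}\longrightarrow\Ker N_a\longrightarrow0 .
\]
A place centered on $B$ is centered on $T$. So, by Step 2 for $g$, the middle term has spectrum in $\langle\Ev(\sG/T)\rangle_{[0,a]}$. Using this for $a$ and $a+1$, we obtain \eqref{goal} from Lemma \ref{N}.
\end{proof}

\begin{cor}\label{variety}
Let $\sG$ be a sheaf on a variety $Y$ of dimension $\le d$. Assertions {\upshape i), ii), iii)} of Theorem \ref{A} hold for $H^i_c(Y_\sbar,\sG)$ and $H^i(Y_\sbar,\sG)$, with $\Sigma=\Ev(\sG/Y)$.
\end{cor}
\begin{proof}
Choose a dense affine open immersion $j$ of $Y$ into a proper variety. Every place is centered on the latter, so $\Ev(R^bj_*\sG/\F_q)\subset\langle\Ev(\sG/\F_q)\rangle_{[0,b]}$ by Theorem \ref{direct}. The support of $R^bj_*\sG$ has dimension $\le d-b$. By Proposition \ref{Hc} and \eqref{add}, both $H^i$ and $H^i_c$ have spectrum in $\langle\Ev(\sG/\F_q)\rangle_{J(i,d)}$. Lemma \ref{upper} ii) now gives i) and ii).

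The upper bound in iii) is Lemma \ref{upper} i). For the lower bound we may assume $\sG=k_!\sL$, with $\sL$ lisse on a smooth connected affine stratum. The hypothesis of Lemma \ref{dual} holds by Theorem \ref{direct} for $k$.
\end{proof}

\section{General case}\label{sec-general}
\begin{para}\label{facts}
We turn to rigid spaces and prove Theorem \ref{A}. By Raynaud's theory \cite{BL}, $\X$ has a flat separated formal model $\cX$ covered by affine opens $\Spf A_0$ such that $\sF$ comes from a sheaf on $\Spec A_0[1/\pi]$. We need three facts on the nearby cycles $R\Psi\sF_n$ on $\cX_\sbar$. They hold in every characteristic and respect the Galois action.
\begin{itemize}
\item We have $R\Gamma(\X_\Kb,\sF_n)=R\Gamma(\cX_\sbar,R\Psi\sF_n)$, and likewise for $R\Gamma_c$ (\cite[Lemma 2.13]{Hu2}; see also \cite{GW}).
\item Over $\Spf A_0$, the complex $R\Psi\sF_n$ agrees with the nearby cycles of the scheme $\Spec A_0$ \cite[Theorem 3.5.13]{Hu1}.
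\item The sheaves $R^b\Psi\sF_n$ are constructible \cite[Theorem 1.1.2]{Ber}.
\end{itemize}
As the $\sF_n$ are flat, we obtain constructible $\Ql$-sheaves $R^b\Psi\sF$ in the usual way. A choice of an element of degree $1$ in $W_K$ descends them to sheaves $\sG^b$ on $\cX_s$.

Unipotence of inertia on $R^b\Psi\sF$ can be tested on finitely many closed stalks, one in each connected stratum on which the sheaf is lisse. So it holds after a finite separable extension of $K$, by Lemma \ref{mono}. If the residue degree of the extension is $f$, then $q$, $\W$ and all the spectra are raised to the $f$th power, and Theorem \ref{A} is unaffected. We therefore assume that inertia acts unipotently.
\end{para}

\begin{prop}\label{nearby}
With $\Sigma$ as in Theorem \ref{A}, we have $\Ev(\sG^b/\cX_s)\subset\langle\Sigma\rangle_{[0,b]}$. The support of $\sG^b$ has dimension $\le d-b$.
\end{prop}
\begin{proof}
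Both assertions are local. Put $T=\Spec A_0$ and let $j\colon T_K\to T$ be the inclusion. Let $N_b\colon\sG^b\to\sG^b(-1)$ be the monodromy operator. There are exact sequences
\begin{equation}\label{HS}
 0\longrightarrow\Coker N_{b-1}\longrightarrow(R^bj_*\sF)|_{T_s}\longrightarrow\Ker N_b\longrightarrow0 .
\end{equation}
Corollary \ref{elem} gives $\Ev(\sF/T)\subset\Sigma$. So Theorem \ref{direct} and Lemma \ref{N} prove the first assertion.

For the second we use the standard argument for the semiperversity of nearby cycles. Let $z\in T_s$ have closure of dimension $e$, and suppose $\sG^b_{\overline z}\ne0$. As $N_b$ is nilpotent, its cokernel is non-zero at $\overline z$. So $(R^{b+1}j_*\sF)_{\overline z}\ne0$ by \eqref{HS}. By Gabber's affine Lefschetz theorem \cite[XV]{ILO}, an affine open of an excellent strictly local scheme of dimension $n$ has $\ell$-cohomological dimension $\le n$. Hence $b+1\le\dim\cO_{T,z}\le d+1-e$.
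\end{proof}

\begin{para}\emph{Proof of Theorem \ref{A}.}
By \ref{facts} there is a Frobenius-equivariant spectral sequence
\[
 E_2^{a,b}=H^a_c(\cX_\sbar,\sG^b)\Longrightarrow H^{a+b}_c(\X_\Kb,\sF),
\]
and another one without supports. This gives finite-dimensionality. Apply Corollary \ref{variety} to $\sG^b$ on the closure of its support, and then Proposition \ref{nearby}. Since $J(a,d-b)+[0,b]\subset J(a+b,d)$, all three assertions follow. \qed
\end{para}

\section{Case of local systems}\label{sec-local}
\begin{para}\label{profile}
In this last section we prove Theorem \ref{B}. The spectrum of a local system varies with the point, and so do its slopes and weights. We extract from it something which does not vary.

Fix a real valuation $v$ of $\Ql$ with $v(q)=1$. For a multiset $S$ of $r$ elements of $\Omega$, a sub-multiset $P$ of size $k$, and a real number $t$, put
\[
 h_t(P)=\sum_{\beta\in P}\bigl(v(\beta)-t\bigr)+\frac{k(r-k)}{2},\qquad g_S(t)=\min_{P\subset S}h_t(P).
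\]
The function $g_S$ is concave and piecewise affine. The \emph{profile} of $S$ is the pair formed by $g_S$ and the image of the multiset $S$ in $\Omega/\W$. A \emph{cut} of a profile is a pair $(\Omega_1,\Omega_2)$ of subsets of $\Omega$ of one of two kinds.
\begin{itemize}
\item[(a)] $\Omega_1$ is a coset of $\W$, and $\Omega_2$ is its complement.
\item[(b)] The function $g_S$ is affine of slope $-k$ on an interval $[t_0-\epsilon,t_0+\epsilon]$ with $\epsilon>0$, and, with $u=t_0+k-r/2$,
\[
 \Omega_1=\{\beta\mid v(\beta)\le u-\tfrac12-\epsilon\},\qquad \Omega_2=\{\beta\mid v(\beta)\ge u+\tfrac12+\epsilon\}.
\]
\end{itemize}
In case (b), let $P$ minimize $h_{t_0}$. It has size $k$, so it minimizes $h_t$ on the whole interval. Removing an element $\beta$ of $P$ does not decrease $h_{t_0-\epsilon}$, and this says that $\beta\in\Omega_1$. Adding an element $\beta$ of $S\setminus P$ does not decrease $h_{t_0+\epsilon}$, and this says that $\beta\in\Omega_2$. Thus $S\subset\Omega_1\cup\Omega_2$, and $S\cap\Omega_1$ is the only minimizer of $h_{t_0}$.
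\end{para}

\begin{lem}\label{split}
Let $\sG$ be a lisse sheaf on a smooth connected variety $Z$.
\begin{enumerate}
\item The profile of $\Ev(\sG,\xi)$ is the same for all places $\xi$ of $Z$.
\item For each cut of this profile, $\sG=\sG_1\oplus\sG_2$ with $\Ev(\sG_i/\F_q)\subset\Omega_i$. Every morphism $\sG\to\sG(-1)$ respects this decomposition.
\end{enumerate}
\end{lem}
\begin{proof}
i) The Jordan--H\"older constituents of $\sG$, of ranks $r_j$, divide $S=\Ev(\sG,\xi)$ into blocks $S_j$. Apply Theorem \ref{known} to each constituent, and Lemma \ref{upper} ii) to its exterior powers. We obtain $c_j\in\Omega$, independent of $\xi$, such that $S_j\subset c_j\W$ and any $k_j$ members of $S_j$ have total valuation at least $k_jv(c_j)-k_j(r_j-k_j)/2$, with equality if $k_j=r_j$. So, if $P$ has $k_j$ members in $S_j$ and $k=\sum k_j$,
\[
 h_t(P)\ \ge\ \sum_j\Bigl(k_j\bigl(v(c_j)-t\bigr)-\frac{k_j(r_j-k_j)}2\Bigr)+\frac{k(r-k)}2 ,
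\]
with equality if $P$ is a union of blocks. The terms in $k_j^2$ cancel, so the right side is affine in each $k_j$ separately. Its minimum is therefore attained with all $k_j\in\{0,r_j\}$. Hence $g_S(t)$ is independent of $\xi$, and is attained on a union of blocks which can be chosen independently of $\xi$.

ii) Each constituent has all its spectra in $\Omega_1$, or all in $\Omega_2$. This is clear for a cut of kind (a). For kind (b) it follows from the previous sentence of the proof and the uniqueness of the minimizer.

As in \cite{DK}, we deduce the splitting from the vanishing of an $\Ext$ group. Let $\sG'$, $\sG''$ be constituents on different sides, and $\sH=\sG'^\vee\otimes\sG''$. The set $\Ev(\sH/\F_q)$ is disjoint from $\W$, or has $v\ge1+2\epsilon$ throughout, or has $v\le-1-2\epsilon$ throughout. In each case $1\notin\langle\Ev(\sH/\F_q)\rangle_{[0,1]}$. By Theorem \ref{direct}, $\Fr_q-1$ is invertible on $H^0(Z_\sbar,\sH)$ and $H^1(Z_\sbar,\sH)$. So $\Ext^1(\sG',\sG'')=H^1(Z,\sH)=0$, and $\sG$ splits. The last assertion holds because $\Omega_i\cap q\Omega_j=\emptyset$ for $i\ne j$.
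\end{proof}

\begin{para}
Given a cut, call an idempotent endomorphism of a representation \emph{adapted} if its image has spectrum in $\Omega_1$ and its kernel has spectrum in $\Omega_2$. There is at most one, since it is determined by the generalized eigenspaces of an element of positive degree. For a good triple and a closed point $y$ of $Y_s$, this notion applies to the representation $M_y$ of \ref{local}.
\end{para}

\begin{lem}\label{model}
Let $(Y,Y_K,\sL)$ be a good triple, and $j\colon Y_K\to Y$ the inclusion.
\begin{enumerate}
\item The profile of $M_y$, for $y$ a closed point of $Y_s$, is constant on each connected component of $Y_s$.
\item Suppose it is constant on $Y_s$, and fix a cut. There is a section of $j_*(\sL^\vee\otimes\sL)$ over $Y_s$ whose germ at each closed point $y$ is an adapted idempotent of $M_y$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Z$ be a reduced irreducible component of $Y_s$; it is smooth. Let $z$ be its generic point. Choose an open neighborhood $Y^\circ$ of $z$ which meets no other component, and on which $Z$ has an equation $\tau$. By Abhyankar's lemma and purity of the branch locus, each $\sL_n$ extends to a locally constant sheaf on $Y^\circ[\tau^{1/\ell^m}]$ for large $m$. The reduced special fiber of this scheme is $Z^\circ=Z\cap Y^\circ$. By restriction we get a lisse sheaf $\sG$ on $Z^\circ$. Its generic stalk is $M_z$, on which the Galois group of $\kappa(z)$ acts through a splitting of the extension $\Pi_z$.

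Let $y\in Z$ be closed. Choose a place $\xi$ with field $\kappa(z)$ and center $y$, and a place $\xi'$ of $Y_K$ specializing to $\xi$. Then $\xi'$ also specializes to $y$. Lemma \ref{snc} i) gives
\begin{equation}\label{compare}
 \Ev(M_y^{\rm ss},y)=\Ev(\sL,\xi')=\Ev(\sG,\xi).
\end{equation}
By Lemma \ref{split} i) the profile is constant along $Z$. This proves i).

For ii), let $e_z$ be the projector of $\sG$ onto $\sG_1$ from Lemma \ref{split} ii). The logarithm of the action of $\Gamma_z$ is a morphism $\sG\to\sG(-1)$, so it commutes with $e_z$. Hence $e_z$ commutes with $\Pi_z$, and is a section of $j_*(\sL^\vee\otimes\sL)$ over $z$.

We claim that it extends uniquely over $Z$. It suffices to show that $(j_*\sM)|_Z$ is the direct image of its restriction to $z$, for $\sM=\sL_n^\vee\otimes\sL_n$. Replace $Y$ by its strict henselization at a point of $Z$. Then $\sM$ becomes constant, with value $M$ say, on a Kummer cover $\rho\colon Y'\to Y$ with group $H$, obtained by extracting $\ell$-power roots of the equations of the divisor. So $j_*\sM=(\rho_*M)^H$. The reduced inverse image of $Z$ in $Y'$ is regular and local, hence irreducible. Therefore the sections of $(j_*\sM)|_Z$ over $Z$ and over its generic point are both $M^H$. This proves the claim.

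Let $e_y$ be the germ at $y$ of the extension. Then $e_y$ and $e_z$ induce the same idempotent of the stalk of $\sL$ at $\xi'$. The comparison \eqref{compare}, applied to its image and its kernel, shows that $e_y$ is adapted. By uniqueness, the sections on two components agree at the closed points of their intersection. So they agree on the intersection, and they glue over $Y_s$.
\end{proof}

\begin{thm}\label{rigidity}
Let $\sL$ be a local system of rank $r$ on a connected quasi-compact separated rigid space $\X$.
\begin{enumerate}
\item The profile of $\Ev(\sL_x)$ is the same at all classical points $x$. For each cut, $\sL=\sL'\oplus\sL''$ with $\Ev(\sL'_x)\subset\Omega_1$ and $\Ev(\sL''_x)\subset\Omega_2$ for all $x$.
\item Suppose $\sL$ indecomposable. Then all the $\Ev(\sL_x)$ lie in one coset of $\W$ and have the same geometric mean $c$. For every $v$, any $k$ members of $\Ev(\sL_x)$ satisfy
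\[
 |v(\beta_1\cdots\beta_k/c^k)|\le k(r-k)/2 .
\]
\end{enumerate}
\end{thm}
\begin{proof}
i) Cover $\X$ by finitely many connected affinoids. Every non-empty open contains a classical point, and adapted idempotents are unique. So we may assume that $\X=\Sp A_0[1/\pi]$. Put $T=\Spec A_0$. For a finite locally constant sheaf $\sM$ on $T_K$ and a morphism $Y\to T$ in $\sC$, put $\Phi^0(Y)=H^0(Y_s,j_{Y*}\sM)$, where $j_Y\colon Y_K\to Y$. This is an $h$-sheaf by Lemma \ref{descent}. We have $\Phi^0(T)=H^0(\X,\sM)$ by \cite[Theorem 3.5.13]{Hu1}.

By a classical point of $Y$ we mean an $\cO_K$-morphism $\Spec\cO_{K'}\to Y$ with $K'/K$ finite. As $\cO_{K'}$ is henselian, an element of $\Phi^0(Y)$ has a value in $H^0(K',\sM)$ at such a point. \emph{It is determined by these values.} Indeed, by Proposition \ref{unif} we may assume that $Y$ is regular and $Y_s$ is supported on a strict normal crossings divisor. A section is determined by its germs at the closed points $y$ of $Y_s$. The generic fiber of the strict henselization at $y$ is connected, and there is a classical point with center $y$ by the proof of Corollary \ref{elem}. So the value at that point determines the germ.

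Now take a covering $\{Y_\lambda\}$ from Proposition \ref{unif} for $\sL$ on $T_K$. By what we have just shown, sections over the $Y_\lambda$ descend to $\X$ as soon as they agree at the classical points of the $Y_\lambda\times_TY_\mu$. Every classical point of $\X$ lifts to some $Y_\lambda$ after a finite extension. Its spectrum is that of $M_y$, where $y$ is the center of the lift.

First take $\sM=\F_\ell$. By Lemma \ref{model} i), the characteristic function of any given profile is a section over each $Y_\lambda$. These sections descend to a locally constant function on $\X$. Hence the profile is constant.

Next take the sections of Lemma \ref{model} ii). After enlarging $\Lambda$ and multiplying by a power of $\ell$, they give compatible sections for the sheaves $\sM=\sL_n^\vee\otimes\sL_n$. They agree at classical points by the uniqueness of adapted idempotents. So they descend, and we get an endomorphism of $\sL$ which is an adapted idempotent at every classical point. This gives the decomposition.

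ii) Cuts of kind (a) show that there is only one coset. Cuts of kind (b) show that the function $g=g_{\Ev(\sL_x)}$ has no slopes other than $0$ and $-r$. So $g(t)=\min\bigl(0,r(v(c_x)-t)\bigr)$, where $c_x$ is the geometric mean at $x$. The equality $g(v(c_x))=0$ gives $v(\beta_1\cdots\beta_k/c_x^k)\ge-k(r-k)/2$. The opposite bound follows by taking the other $r-k$ members.

Finally, for two points $x$ and $x'$, the number $(c_x/c_{x'})^r$ lies in $\W$. Its valuation is $0$ for every $v$, since $g$ does not depend on the point. So it is an algebraic unit, of weight $0$ by the product formula. By Kronecker's theorem it is trivial in $\Omega$.
\end{proof}

\begin{para}\emph{Proof of Theorem \ref{B}.}
Put $J'=J(i,d)+[-\frac{r-1}2,\frac{r-1}2]$, and assume first that $\sL$ is indecomposable. Theorems \ref{A} i) and \ref{rigidity} ii) give the assertion on cosets. Thus $\gamma=(\alpha/c)^r$ is a Weil number, of weight $m$ say. By Theorem \ref{A} ii) and the case $k=1$ of Theorem \ref{rigidity} ii), $v(\alpha/c)\in J'$ for every $v$. This proves ii).

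The number $q^m/\gamma$ is a Galois conjugate of $\gamma$, so both $v(\gamma)$ and $m-v(\gamma)$ lie in $rJ'$. Hence so does $m/2$. Therefore, for every absolute value, $|\alpha|=|c||q|^t$ for some $t\in J'$. Since $|c|$ lies between the least and the greatest absolute value of a member of $\Ev(\sL_x)$, we obtain i). For a general $\sL$, apply this to each indecomposable summand. \qed
\end{para}

\begin{exa}\label{sharp}
For the $d$th power of a Tate curve and $\sF=\Ql$, the spectrum of $H^i$ contains $q^t$ for every integer $t\in J(i,d)$. So $J(i,d)$ cannot be shortened, as noted in \cite{LZ}.

Let $Y$ be the modular curve $Y_1(N)$ over $\cO_K$, with $N\ge5$ prime to $p$. Let $\X$ be the generic fiber of its $\pi$-adic completion, and $\sL$ the $(r-1)$st symmetric power of the relative $H^1$ of the universal elliptic curve. The cohomology of $\sL$ on $\X_\Kb$ is its cohomology on $Y_\sbar$. At every classical point the spectrum has weight $r-1$. At a point $x$ with supersingular reduction, all its members equal $q^{(r-1)/2}$. The inertia invariants at a cusp show that $1$ lies in the spectrum of $H^1_c$. By duality, $q^r$ lies in the spectrum of $H^1$.

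So both ends of the interval in Theorem \ref{B} i) are attained, for every $r$. For $r\ge2$, the same example shows that in Theorem \ref{A} iii) the lower bound fails for $H^1_c$ and the upper bound fails for $H^1$.
\end{exa}

\begin{para}
Two questions are not treated here. In characteristic $p$ we say nothing about Zariski-constructible sheaves which do not come locally from $\Spec A$. We also work with one prime $\ell$ throughout, and prove no independence of $\ell$.
\end{para}

\end{document}
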